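\documentclass{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbK}{\mathbb K}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\cL}{\mathcal L}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Convergent Birkhoff normalization by rescaling]
{Convergent Birkhoff normalization of integrable systems by rescaling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, elementary proof of Zung's theorem that analytic
integrability at an equilibrium, real or complex and with arbitrary
resonances, yields a convergent Birkhoff normalization. After a rescaling, the
convergence follows from the implicit function theorem at a single closed
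orbit and from Cauchy's inequality.
\end{abstract}
\maketitle

\section{Introduction}

Let $H$ be an analytic Hamiltonian near an equilibrium, over $\bbK=\bbR$ or
$\bbC$. In Darboux coordinates it is a germ on
$(\bbK^{2n},\omega=\sum dx_j\wedge dy_j)$ with $dH(0)=0$, and we may take
$H(0)=0$. Write $H_{ss}$ for the semisimple part of its quadratic part. This
note concerns two properties that $H$ may have.

1) \emph{Convergent Birkhoff normalization}: there is a $\bbK$-analytic
symplectic germ $\Psi(z)=z+O(|z|^2)$ such that $\{H_{ss},H\circ\Psi\}=0$.

2) \emph{Analytic integrability}: there are $\bbK$-analytic germs
$G_1,\dots,G_n$ with $\{H,G_j\}=0$ and
\begin{equation}\label{eq:int}
\{G_i,G_j\}=0\quad\text{for all } i,j,\qquad
dG_1\wedge\dots\wedge dG_n\not\equiv0 .
\end{equation}

That the second property implies the first was established in three stages.

a) Without resonances, it was proved by R\"ussmann \cite{Ru} ($n=2$) and Vey
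\cite{Vey} under a nondegeneracy assumption on the $G_j$, and by Ito
\cite{Ito1} without that assumption.

b) The case of a simple resonance is due to Ito \cite{Ito2} and to Kappeler,
Kodama and N\'emethi \cite{KKN}. These papers, like \cite{Ito1}, use a rapidly
convergent iteration.

c) The general case is due to Zung \cite{Z05}. He reduced the problem to the
construction of an analytic torus action. Using \L ojasiewicz inequalities, he
built its generators on an infinite sequence of domains that come closer and
closer to the singular set of $(G_1,\dots,G_n)$. He then glued them, and
extended them to a neighborhood of the origin by a lemma whose proof uses
Hironaka's resolution of singularities. The generalizations in \cite{Z02,Z18}
follow the same plan and rely on the same lemma.

Our purpose is to give a simpler proof of the general case.

\begin{thm}[Zung]\label{thm:main}
Let $\bbK=\bbR$ or $\bbC$. If $H$ is analytically integrable over $\bbK$, then
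it has a convergent Birkhoff normalization over $\bbK$.
\end{thm}

We keep Zung's reduction to a torus action. This action always exists
formally, and we show directly that its formal generators converge.

\begin{prop}\label{prop:circle}
Let $G_1,\dots,G_n$ be holomorphic germs on $(\bbC^{2n},0)$ satisfying
\eqref{eq:int}. Let $Z$ be a formal Hamiltonian vector field vanishing at $0$,
with $Z(G_j)=0$ for all $j$, whose formal time-one map is the identity. Then
$Z$ converges.
\end{prop}

The idea is to replace $z$ by $\eps z$. The system then becomes a holomorphic
perturbation of a homogeneous integrable system, and the linear part of $Z$
supplies a regular closed orbit of the latter. Continuing this orbit shows
that $Z(\eps z)$ converges as a series in $\eps$, for $z$ in some small ball.
Its coefficients are homogeneous polynomials in $z$, so a bound on any one
ball is enough. We never approach the singular set, and we need no
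\L ojasiewicz inequality, gluing, extension lemma or resolution of
singularities. There is no rapidly convergent iteration either.

Several ingredients come from earlier work. Besides the torus action, we owe
to Zung \cite{Z02} the idea of writing a generator as a combination of the
commuting vector fields, with coefficients determined by the closing of an
orbit. Ziglin's lemma \cite{Zi}, which makes the homogeneous limit integrable,
was already applied to this problem by Ito \cite{Ito1}. We linearize the torus
action by means of an invariant Euler-like vector field, a method that goes
back to Guillemin and Sternberg \cite{GS} and is developed in \cite{BLM,Me}.
What we add is the rescaling argument of Section~\ref{sec:circle}. The
borrowed steps are short, and their proofs are included.

Section~\ref{sec:prelim} recalls the formal theory and reduces
Theorem~\ref{thm:main}, for both fields at once, to the convergence of the
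torus action. Section~\ref{sec:circle} proves Proposition~\ref{prop:circle}
and Theorem~\ref{thm:main}, using Ziglin's lemma, which is proved in
Section~\ref{sec:ziglin}.

\section{Preliminaries}\label{sec:prelim}

Our conventions are $i_{X_F}\omega=-dF$ and $\{F,G\}=X_F(G)$. Real germs are
also regarded as holomorphic germs. Let $\mathfrak m$ be the maximal ideal of
$\bbC[[z]]$, where $z=(x,y)$. A formal vector field $Z$ vanishing at $0$ acts
on each finite-dimensional space $\bbC[[z]]/\mathfrak m^N$. Exponentiating
these actions defines its formal flow $A_t$, whose coefficients are entire
functions of $t$. If $Z$ converges, then $A_t$ is the Taylor series of its
usual flow.

Let $H_2=H_{ss}+H_{nil}$ be the Jordan decomposition of the quadratic part of
$H$ in $sp(2n,\bbK)$. We start from the classical formal normal form
\cite{Bi}.

\begin{thm}[Birkhoff et al.]\label{thm:formal}
There is a formal symplectic map $\Phi$ over $\bbK$, tangent to the identity,
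such that $S=H_{ss}\circ\Phi$ satisfies $\{S,H\}=0$.
\end{thm}

\begin{proof}
On homogeneous polynomials of degree $m\ge3$, the operator $X_{H_2}$ has
semisimple part $X_{H_{ss}}$. So the term of degree $m$ in $H$ has the form
$\{H_2,W\}+K$ with $\{H_{ss},K\}=0$. Composing $H$ with the time-one map of
$X_W$ replaces this term by $K$ and leaves the lower terms alone. Do this for
$m=3,4,\dots$, and let $\Phi$ be the inverse of the formal limit of the
compositions.
\end{proof}

In suitable complex linear symplectic coordinates, $H_{ss}$ has the form
$\sum\gamma_jx_jy_j$. Hence there are formal complex symplectic coordinates
$(u,v)$ in which
\[
S=\sum_j\gamma_ju_jv_j,\qquad
X_S=\sum_j\gamma_j(v_j\partial_{v_j}-u_j\partial_{u_j}).
\]
Let $\alpha_1,\dots,\alpha_r$ be a $\bbZ$-basis of the subgroup of $\bbC$
generated by the $\gamma_j$. Write $\gamma_j=\sum_k\rho_{jk}\alpha_k$ with
$\rho_{jk}\in\bbZ$, and put
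\[
Z_k=2\pi i\sum_j\rho_{jk}(v_j\partial_{v_j}-u_j\partial_{u_j}),
\qquad k=1,\dots,r .
\]
These formal Hamiltonian vector fields commute, and their time-one maps are
the identity. They generate the formal torus action. If $T$ is a monomial
function or a monomial vector field in $(u,v)$, there is $\ell\in\bbZ^r$ with
\begin{equation}\label{eq:weights}
\cL_{Z_k}T=2\pi i\,\ell_kT,\qquad
\cL_{X_S}T=\Big(\sum_k\ell_k\alpha_k\Big)T,
\end{equation}
and $\sum\ell_k\alpha_k$ vanishes only if $\ell=0$.

\begin{lemma}\label{lem:integrals}
If $\{H,G\}=0$, then $Z_k(G)=0$ for all $k$.
\end{lemma}

\begin{proof}
On $\bbC[[z]]/\mathfrak m^N$ the operators $X_S$ and $X_{S-H}$ commute. The
first is diagonalizable. The second is nilpotent, because its linear part
$-X_{H_{nil}}$ is. From $X_SG=X_{S-H}G$ we get $X_S^{\,m}G=X_{S-H}^{\,m}G=0$
in this space for large $m$, and therefore $X_SG\in\mathfrak m^N$. As $N$ is
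arbitrary, $X_SG=0$. Now apply \eqref{eq:weights} to the monomials of $G$.
\end{proof}

\begin{prop}\label{prop:torus}
If $Z_1,\dots,Z_r$ converge in the original coordinates $z$, then $H$ has a
convergent Birkhoff normalization over $\bbK$.
\end{prop}

\begin{proof}
For $\theta\in[0,1]^r$ let $B_\theta$ be the time-one map of
$\sum\theta_kZ_k$. These maps are holomorphic and symplectic on a common
neighborhood of $0$. Average the Euler field $E=\sum z_j\partial_{z_j}$:
\[
V=\int_{[0,1]^r}B_\theta^*E\,d\theta
\]
(if $r=0$, then $V=E$). The field $V$ is holomorphic and has linear part $E$.
Since $\cL_E\omega=2\omega$, we also have $\cL_V\omega=2\omega$.

By \eqref{eq:weights}, averaging is the projection of the space of formal
vector fields onto the kernel of $\cL_{X_S}$ along its image. Thus
$[X_S,V]=0$. If $\bbK=\bbR$, then $X_S$ is real, so this projection commutes
with complex conjugation, and $V$ is real.

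We next linearize $V$. This is a case of Poincar\'e's theorem, with the
following direct proof (cf.\ \cite{BLM,Me}). Write $V(z)=z+R(z)$ and solve
\[
\partial_sw=s^{-2}R(sw),\qquad w(0,z)=z .
\]
The right side is analytic in $(s,w)$, also at $s=0$, and is $O(|w|^2)$. So
$\Psi(z)=w(1,z)$ is defined for small $z$, is $\bbK$-analytic, and is tangent
to the identity. For $0<\lambda\le1$, the curve $s\mapsto\lambda w(\lambda
s,z)$ is the solution starting at $\lambda z$. Hence $\Psi(\lambda z)=\lambda
w(\lambda,z)$. Differentiating at $\lambda=1$ gives $D\Psi(z)z=V(\Psi(z))$,
that is, $\Psi^*V=E$.

It follows that $\cL_E\Psi^*\omega=2\Psi^*\omega$ and $[\Psi^*X_S,E]=0$. The
first equation says that $\Psi^*\omega$ has constant coefficients, so
$\Psi^*\omega=\omega$. The second says that $\Psi^*X_S$ is linear, so
$\Psi^*X_S=X_{H_{ss}}$. Pulling back $X_S(H)=0$ now gives
$\{H_{ss},H\circ\Psi\}=0$.
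\end{proof}

\section{Formal circle actions for integrable systems}\label{sec:circle}

\begin{proof}[Proof of Proposition~\ref{prop:circle}]
We may assume $G_j(0)=0$. Let $g_j$ be the \emph{initial form} of $G_j$, that
is, its nonzero homogeneous term of lowest degree, and let $d_j=\deg g_j$.
Polynomials in the $G_j$ are again in involution and annihilated by $Z$. By
Ziglin's Lemma~\ref{lem:ziglin} we may therefore assume that
\begin{equation}\label{eq:initial}
dg_1\wedge\dots\wedge dg_n\not\equiv0 .
\end{equation}

\smallskip
\emph{Step 1. Rescaling.}
Write $Z=\sum_{m\ge1}Z^{(m)}$, with $Z^{(m)}$ homogeneous of degree $m$, and
let $A_t$ be the formal flow of $Z$. Put
\begin{gather*}
X_j^\eps(z)=\eps^{1-d_j}X_{G_j}(\eps z),\qquad
A_t^\eps(z)=\eps^{-1}A_t(\eps z),\\
Z^\eps(z)=\eps^{-1}Z(\eps z)=\sum_{m\ge1}\eps^{m-1}Z^{(m)}(z).
\end{gather*}
These are power series in $\eps$ whose coefficients are polynomials in $z$, so
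they make sense at every $z\in\bbC^{2n}$. The series $A_t^\eps$ and $Z^\eps$
are so far only formal. The fields $X_j^\eps$ are holomorphic in $(\eps,z)$ on
a neighborhood of $\{0\}\times\bbC^{2n}$, they commute with each other, and
$X_j^0=X_{g_j}$. Below, a holomorphic function is evaluated on a formal series
in $\eps$ by Taylor expansion at the constant term of that series.

The flow $A_t$ preserves $\omega$ and $G_j$, hence also $X_{G_j}$, and it
satisfies $\partial_tA_t=DA_t\cdot Z$. After rescaling, these facts read
\begin{equation}\label{eq:flow}
DA_t^\eps(z)\,X_j^\eps(z)=X_j^\eps(A_t^\eps(z)),\qquad
\partial_tA_t^\eps(z)=DA_t^\eps(z)\,Z^\eps(z).
\end{equation}

\smallskip
\emph{Step 2. Formal closed orbits.}
By \eqref{eq:initial} we can choose a point $z_0$, a ball $U$ around it, and a
linear map $p:\bbC^{2n}\to\bbC^n$ such that $pX_1^0(z),\dots,pX_n^0(z)$ is a
basis of $\bbC^n$ for all $z\in U$.

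For $z\in U$, the $n$ vectors $X_j^\eps(z)$ are linearly independent over the
field $\bbC((\eps))$ and pairwise $\omega$-orthogonal. Their span in
$\bbC((\eps))^{2n}$ therefore equals its own $\omega$-orthogonal. It contains
$Z^\eps(z)$, because $\omega(Z,X_{G_j})=Z(G_j)=0$. Thus
\begin{equation}\label{eq:a}
Z^\eps(z)=\sum_ja_j(\eps,z)X_j^\eps(z).
\end{equation}
Applying $p$ and Cramer's rule shows that $a=(a_1,\dots,a_n)$ is a formal
series in nonnegative powers of $\eps$, with coefficients holomorphic on $U$.
By \eqref{eq:flow}, \eqref{eq:a} and $A_1=\mathrm{id}$, the formal curve
$c(t)=A_t^\eps(z)$ satisfies
\begin{equation}\label{eq:loop}
\dot c(t)=\sum_ja_j(\eps,z)X_j^\eps(c(t)),\qquad c(0)=c(1)=z .
\end{equation}
Note that the coefficients $a_j(\eps,z)$ do not depend on $t$.

\smallskip
\emph{Step 3. The series $a$ converges.}
For $b\in\bbC^n$, let $t\mapsto\varphi_t(b,\eps,z)$ be the trajectory of
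$\sum b_jX_j^\eps$ starting at $z$. Put $b_0=a(0,z_0)$. The constant term of
\eqref{eq:loop} shows that $\varphi_t(b_0,0,z_0)=A_t^0(z_0)$ exists for $0\le
t\le1$ and returns to $z_0$ at time $1$. By holomorphic dependence on
parameters,
\[
f(b,\eps,z)=p\big(\varphi_1(b,\eps,z)-z\big)
\]
is holomorphic near $(b_0,0,z_0)$, and it vanishes at that point. Since the
$X_j^\eps$ commute, $\partial\varphi_1/\partial b_j=X_j^\eps(\varphi_1)$. In
particular the vectors
\[
\frac{\partial f}{\partial b_j}(b_0,0,z_0)=pX_j^0(z_0)
\]
form a basis of $\bbC^n$. By the implicit function theorem, the solutions of
$f=0$ near $(b_0,0,z_0)$ form the graph of a holomorphic map
$b=\beta(\eps,z)$.

Fix $z$ near $z_0$. We claim that $a(\eps,z)$ is the Taylor series of
$\beta(\eps,z)$ in $\eps$. The formal curve $\tilde
c(t)=\varphi_t(a(\eps,z),\eps,z)$ solves the differential equation in
\eqref{eq:loop}, with $\tilde c(0)=z$. The constant terms of $c$ and $\tilde
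c$ agree, by uniqueness for ordinary differential equations. If $c-\tilde
c=\eps^me(t)+O(\eps^{m+1})$ with $m\ge1$, then $e$ solves a homogeneous linear
differential equation with $e(0)=0$, so $e=0$. Hence $\tilde c=c$, and
$c(1)=z$ gives the formal identity
\[
f(a(\eps,z),\eps,z)=0 .
\]
As $a(0,z)$ is close to $b_0$, it follows that $a(0,z)=\beta(0,z)$. If
$a-\beta=\eps^mh+O(\eps^{m+1})$ with $m\ge1$, the same identity gives
$\partial_bf(\beta(0,z),0,z)\,h=0$, so $h=0$. This proves the claim.

\smallskip
\emph{Step 4. The field $Z$ converges.}
By \eqref{eq:a} and Step 3, $Z^\eps(z)$ is the Taylor series in $\eps$ of
$\sum\beta_j(\eps,z)X_j^\eps(z)$. For some $\delta>0$ and $M$, this map is
holomorphic and bounded by $M$ on a neighborhood of
$\{|\eps|\le\delta,\ |z-z_0|\le\delta\}$. Cauchy's inequality in $\eps$ gives
\[
|Z^{(m)}(z)|\le M\delta^{1-m}\qquad\text{for } |z-z_0|\le\delta .
\]
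By homogeneity, $Z^{(m)}(w)$ is the coefficient of $s^m$ in the polynomial
$s\mapsto Z^{(m)}(z_0+sw)$. Cauchy's inequality on $|s|=1$ therefore gives
\[
|Z^{(m)}(w)|\le M\delta^{1-m}\qquad\text{for } |w|\le\delta .
\]
Hence $|Z^{(m)}(w)|\le M\delta\,2^{-m}$ for $|w|\le\delta^2/2$, and $\sum
Z^{(m)}$ converges uniformly on this ball.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:integrals}, each $Z_k$ annihilates $G_1,\dots,G_n$. By
Proposition~\ref{prop:circle}, each $Z_k$ converges.
Proposition~\ref{prop:torus} then gives the normalization over $\bbK$.
\end{proof}

\emph{Remark.} Step 3 only gives information on a narrow cone around the line
$\bbC z_0$, and a bounded holomorphic function on such a cone need not extend
to a neighborhood of $0$. We can do without the extension lemma of \cite{Z05}
because we first identify our function with a formal power series at the
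origin, so that its Taylor coefficients in $\eps$ are known to be homogeneous
polynomials.

\section{Initial forms of first integrals}\label{sec:ziglin}

It remains to justify \eqref{eq:initial}. The lemma is due to Ziglin
\cite{Zi}, and the proof below is the standard one; see also \cite{BCRS} and
the appendix of \cite{Ito1}. It uses the Jacobian criterion: complex
polynomials $g_1,\dots,g_n$ with $dg_1\wedge\dots\wedge dg_n\equiv0$ are
algebraically dependent.

\begin{lemma}[Ziglin]\label{lem:ziglin}
Let $G_1,\dots,G_n$ be holomorphic germs vanishing at $0$, with
$dG_1\wedge\dots\wedge dG_n\not\equiv0$. Then $\bbC[G_1,\dots,G_n]$ contains
$n$ germs vanishing at $0$ whose initial forms satisfy \eqref{eq:initial}.
\end{lemma}

\begin{proof}
Write $\ord$ for the order of vanishing at $0$ of a function, or the least
such order among the coefficients of a form. Let $g_j$ be the initial form of
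$G_j$ and $d_j=\ord G_j$. The integer
\[
\mu=\ord(dG_1\wedge\dots\wedge dG_n)-\sum_j(d_j-1)
\]
is nonnegative, and it is zero exactly when \eqref{eq:initial} holds. So it is
enough to show that a positive $\mu$ can be lowered.

If $\mu>0$, there is a nonzero polynomial $P(\xi_1,\dots,\xi_n)$ with
$P(g)=0$. Give $\xi_j$ the weight $d_j$. Each weighted homogeneous component
of $P$ is again a relation, so we may choose $P$ weighted homogeneous, of the
least possible weight $D$. It is not constant, so some derivative
$P_k=\partial P/\partial\xi_k$ is nonzero. This derivative has weight
$D-d_k<D$, and hence $P_k(g)\ne0$. Consequently
\[
\ord P_k(G)=D-d_k,\qquad \ord P(G)>D .
\]
Now replace $G_k$ by $P(G)$. The form $dG_1\wedge\dots\wedge dG_n$ is
multiplied by $P_k(G)$, so it stays nonzero and its order grows by exactly
$D-d_k$. The number $d_k$ grows by more than $D-d_k$. Thus $\mu$ decreases.
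\end{proof}

\begin{thebibliography}{99}

\bibitem{BCRS} A. Baider, R. C. Churchill, D. L. Rod and M. F. Singer,
\emph{On the infinitesimal geometry of integrable systems}, Mechanics Day,
Fields Inst. Commun. \textbf{7}, Amer. Math. Soc., 1996, 5--56.

\bibitem{Bi} G. D. Birkhoff, \emph{Dynamical systems}, Amer. Math. Soc.
Colloq. Publ. \textbf{9}, 1927.

\bibitem{BLM} H. Bursztyn, H. Lima and E. Meinrenken, \emph{Splitting theorems
for Poisson and related structures}, J. Reine Angew. Math. \textbf{754}
(2019), 281--312.

\bibitem{GS} V. Guillemin and S. Sternberg, \emph{Remarks on a paper of
Hermann}, Trans. Amer. Math. Soc. \textbf{130} (1968), 110--116.

\bibitem{Ito1} H. Ito, \emph{Convergence of Birkhoff normal forms for
integrable systems}, Comment. Math. Helv. \textbf{64} (1989), 412--461.

\bibitem{Ito2} H. Ito, \emph{Integrability of Hamiltonian systems and Birkhoff
normal forms in the simple resonance case}, Math. Ann. \textbf{292} (1992),
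411--444.

\bibitem{KKN} T. Kappeler, Y. Kodama and A. N\'emethi, \emph{On the Birkhoff
normal form of a completely integrable Hamiltonian system near a fixed point
with resonance}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{26} (1998),
623--661.

\bibitem{Me} E. Meinrenken, \emph{Euler-like vector fields, normal forms, and
isotropic embeddings}, Indag. Math. \textbf{32} (2021), 224--245.

\bibitem{Ru} H. R\"ussmann, \emph{\"Uber das Verhalten analytischer
Hamiltonscher Differentialgleichungen in der N\"ahe einer
Gleichgewichtsl\"osung}, Math. Ann. \textbf{154} (1964), 285--300.

\bibitem{Vey} J. Vey, \emph{Sur certains syst\`emes dynamiques s\'eparables},
Amer. J. Math. \textbf{100} (1978), 591--614.

\bibitem{Zi} S. L. Ziglin, \emph{Branching of solutions and nonexistence of
first integrals in Hamiltonian mechanics.~I}, Funct. Anal. Appl. \textbf{16}
(1982), 181--189.

\bibitem{Z02} N. T. Zung, \emph{Convergence versus integrability in
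Poincar\'e--Dulac normal form}, Math. Res. Lett. \textbf{9} (2002), 217--228.

\bibitem{Z05} N. T. Zung, \emph{Convergence versus integrability in Birkhoff
normal form}, Ann. of Math. (2) \textbf{161} (2005), 141--156.

\bibitem{Z18} N. T. Zung, \emph{Normalization of rationally integrable
systems}, arXiv:1803.04800, version of January 2025.

\end{thebibliography}

\end{document}
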